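\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\logic}{pL$\mu^{\odot}$}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\game}{\mathcal{G}}
\newcommand{\bp}{\mathcal{BP}}
\newcommand{\op}{\mathcal{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\val}{\mathsf{VAL}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\lfp}{\mathrm{lfp}}
\newcommand{\gfp}{\mathrm{gfp}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\title{A Short Proof of the Equivalence of Semantics for the\\
Probabilistic Modal $\mu$-Calculus with Independent Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

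\begin{document}
\maketitle

\begin{abstract}
The probabilistic modal $\mu$-calculus with independent product has a denotational semantics and a game semantics, in which a play may split into independent subplays. Mio proved that the two agree, assuming Martin's Axiom at $\aleph_1$. Gogacz, Michalewski, Mio and Skrzypczak later removed this assumption by establishing in ZFC the measure-theoretic facts on which his argument depends.

We give a short and self-contained proof of the full theorem in ZFC. Every number below the denotation of a formula is witnessed by a tree labelled with real numbers, which we call a certificate. A certificate yields a strategy together with a \emph{closed} set of winning outcomes of the required probability. The proof uses no transfinite induction, no analysis of how errors propagate through a play, and no determinacy theorem.
\end{abstract}

\section{Introduction}

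The probabilistic modal $\mu$-calculus pL$\mu$ \cite{HK97,MM97} interprets the formulas of Kozen's $\mu$-calculus \cite{Kozen83} as $[0,1]$-valued functions on the states of a probabilistic transition system. The number assigned to a state is also the value of a stochastic parity game. This was shown for finite systems in \cite{MM07} and for infinite ones in \cite{MioEq}.

Mio \cite{Mio12} extended the logic with a product $F\cdot G$ and a coproduct $F\odot G$, and called the result \logic. In the corresponding games these connectives split the play into two subplays that run independently. An outcome is therefore a tree. This tree is the board of a second, \emph{inner}, parity game, whose winner is declared the winner of the outcome. The main theorem of \cite{Mio12} states that these games are determined and that their values are the denotations of the formulas.

The difficulty is that the set $\Phi$ of outcomes won by Player~1 need not be Borel. The proof in \cite{Mio12} writes $\Phi$ as the limit of $\omega_1$ approximants, and bounds the probability of each by transfinite induction. Since formulas are discontinuous in their free variables, it also carries through the induction a \emph{robustness} property, which controls the effect of infinitely many small errors. Martin's Axiom $\MA$ serves to make $\Phi$ measurable and to pass to the limit at $\omega_1$. Gogacz, Michalewski, Mio and Skrzypczak \cite{GMMS17} proved these two facts in ZFC, in a study relating parity games on trees to Kolmogorov's $\mathcal R$-sets. So the theorem is already known to hold in ZFC, by Mio's argument combined with \cite{GMMS17}. We know of no essentially different proof.

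The proof given here keeps fixed points and probabilities apart. A \emph{certificate} is a tree of positions, labelled with positive reals, in which each label is justified by the labels of the children and each infinite branch satisfies the parity condition. There are two steps.
\begin{enumerate}
\item If the root of a certificate has label $r$, then Player~1 can ensure, with probability at least $r$, that she is able to keep the inner game inside the certificate forever. This is a closed event, and its probability is bounded by induction on the number of moves. Fixed points play no part in this step.
\item Every positive $r$ below the denotation of a formula is the root label of a certificate. This is proved by grafting labelled trees onto each other. Measures play no part in this step.
\end{enumerate}
These steps bound the value of the game from below. The same steps, applied to the dual formula, bound it from above. The measurability of $\Phi$ is needed only for the values to be defined, and we include a short direct proof of it.

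As an illustration, take $\mu X.(Y\odot X)$ at a state where $Y$ has value $\frac12$. The game tosses infinitely many fair coins, and Player~1 needs one success. A certificate keeps only the first $k$ tosses, and its root label can be any positive number below $1-2^{-k}$. The closed event is that one of these $k$ tosses succeeds.

Several of the ideas come from earlier work. Labelling histories with claimed values, so that every play with positive labels is winning, is the device of Martin's proof of Blackwell determinacy \cite{Martin98}; see also \cite{MS98,FS23}. There the outcomes are sequences and the labels come from Borel determinacy. Certificates are also close to the winning strategies in the fixpoint games of Baldan, K\"onig, Mika-Michalski and Padoan \cite{BKMP19}, and step~2 is a variant of their completeness theorem, for which we give a direct proof. The way we cut a game at a fixed-point variable comes from the unfolding method of \cite{FGK10}, also used in \cite{Mio12}. The finite-depth estimate in step~1 is the familiar one for survival in branching processes and for games on random trees (see, e.g., \cite{HM19}). Our measurability proof runs the usual induction on priorities for parity games \cite{McN93,Zie98} with measurable kernels, in the spirit of the classical treatment of the Suslin operation \cite[\S29]{Kechris}. What we contribute is the observation that such labellings remain sound for tree-shaped outcomes with inner games, and the resulting proof. None of the results just cited is assumed.

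Section~\ref{sec:background} collects the background. Sections~\ref{sec:logic} and~\ref{sec:games} recall the two semantics and state the theorem. Steps 1 and 2 are carried out in Sections~\ref{sec:sound} and~\ref{sec:complete}, and measurability is proved in Section~\ref{sec:meas}. Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:conclusion} concludes.

\section{Mathematical Background}\label{sec:background}

In $[0,1]$ we put $\sup\emptyset=0$, $\inf\emptyset=1$ and $x\odot y=1-(1-x)(1-y)$. We use the Knaster--Tarski theorem \cite{Tarski55} in the following form: a monotone map $\varphi$ on a complete lattice has a least fixed point $\lfp(\varphi)$ and a greatest fixed point $\gfp(\varphi)$, and $\varphi(g)\le g$ implies $\lfp(\varphi)\le g$.

\begin{defi}[PLTS]
A \emph{probabilistic labelled transition system} consists of a countable set $P$ of states and, for each $p\in P$ and each label $a$ from a countable set, a countable set of probability distributions on $P$. We write $p\xrightarrow{a}d$ when $d$ belongs to this set.
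\end{defi}

\begin{defi}[Parity game]
A \emph{parity game} is a directed graph in which every vertex is owned by Player~1 or Player~2 and has a \emph{priority} from a finite subset of $\mathbb N$. The owner of the current vertex chooses the next one. A player who cannot move loses. Player~1 wins an infinite play if the greatest priority occurring infinitely often is even, and Player~2 wins it otherwise. We write $W_i$ for the set of vertices from which Player~$i$ has a winning strategy.
\end{defi}

Clearly $W_1\cap W_2=\emptyset$, and a play has the same winner as each of its tails.

A subset of a Polish space is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure. In a probability space, every set $A$ has a \emph{measurable kernel}: a measurable subset that contains every measurable subset of $A$ up to a null set. To obtain one, take the union of a sequence of measurable subsets of $A$ whose measures tend to the supremum.

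\section{The logic \logic}\label{sec:logic}

The definitions in this section and the next are those of \cite{Mio12}. Formulas are generated by
\[
F,G::=X\mid F\vee G\mid F\wedge G\mid F\odot G\mid F\cdot G\mid \st{a}F\mid [a]F\mid \mu X.F\mid \nu X.F .
\]
Fix a PLTS. An \emph{interpretation} $\rho$ maps variables to elements of the complete lattice $[0,1]^P$. The denotation $\sem F_\rho\in[0,1]^P$ is defined by $\sem X_\rho=\rho(X)$, by reading $\vee,\wedge,\odot,\cdot$ pointwise as maximum, minimum, $\odot$ and multiplication, and by
\begin{align*}
\sem{\st aG}_\rho(p)&=\sup_{p\xrightarrow{a}d}\ \sum_q d(q)\,\sem G_\rho(q),
&\sem{\mu X.G}_\rho&=\lfp\big(f\mapsto\sem G_{\rho[f/X]}\big),\\
\sem{[a]G}_\rho(p)&=\inf_{p\xrightarrow{a}d}\ \sum_q d(q)\,\sem G_\rho(q),
&\sem{\nu X.G}_\rho&=\gfp\big(f\mapsto\sem G_{\rho[f/X]}\big).
\end{align*}

Games are defined for formulas in \emph{product normal form}. This means that distinct binders bind distinct variables, no variable is both free and bound, and no subformula has the shape $G\cdot G$ or $G\odot G$. Every formula is equivalent to one of this kind (rename bound variables, and replace one of two equal arguments $G$ by $G\vee G$). From now on all formulas are in this form.

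The \emph{dual} $\overline F$ of $F$ is obtained by exchanging $\vee$ with $\wedge$, $\odot$ with $\cdot$, $\st a$ with $[a]$, and $\mu$ with $\nu$. Put $\overline\rho(X)=1-\rho(X)$. The order-reversing involution $f\mapsto 1-f$ exchanges the meanings of the paired operators, so induction on $F$ gives
\begin{equation}\label{eq:dual}
\sem{\overline F}_{\overline\rho}=1-\sem F_\rho .
\end{equation}

\section{Game semantics of \logic}\label{sec:games}

The states of the game $\game^F_\rho$ are $\top$, $\bot$, and the pairs $\st{p,G}$ and $\st{d,G}$, where $p\in P$, $d$ is a distribution of the PLTS and $G$ is a subformula of $F$. They are divided into the states $S_1$ and $S_2$ of the two players, the states $S_N$ of Nature, and the \emph{branching} states $B_1$ and $B_2$. The table gives the set $E(s)$ of successors of each state $s$ and, for $s\in S_N$, a distribution $\pi_s$ on $E(s)$.
\begin{center}
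\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
State & Class & Successors\\\hline
$\st{p,G\vee H}$ \ / \ $\st{p,G\wedge H}$ & $S_1$ / $S_2$ & $\st{p,G}$ and $\st{p,H}$\\
$\st{p,G\odot H}$ \ / \ $\st{p,G\cdot H}$ & $B_1$ / $B_2$ & $\st{p,G}$ and $\st{p,H}$\\
$\st{p,\st aG}$ \ / \ $\st{p,[a]G}$ & $S_1$ / $S_2$ & $\st{d,G}$ for $p\xrightarrow{a}d$\\
$\st{p,\mu X.G}$ \ / \ $\st{p,\nu X.G}$ & $S_1$ / $S_2$ & $\st{p,G}$\\
$\st{p,X}$, $X$ bound by $\mu X.G$ / $\nu X.G$ & $S_1$ / $S_2$ & $\st{p,G}$\\
$\bot$ \ / \ $\top$ & $S_1$ / $S_2$ & none\\
$\st{d,G}$ & $S_N$ & $\st{q,G}$ with probability $d(q)>0$\\
$\st{p,X}$, $X$ free in $F$ & $S_N$ & $\top$ with probability $\rho(X)(p)$, else $\bot$
\end{tabular}
\end{center}
Each branching state has exactly two successors, and all terminal states lie in $S_1\cup S_2$.

Each bound variable $X$ receives a number $\Omega(X)\in\mathbb N$, odd for $\mu$ and even for $\nu$, such that $\Omega(X)>\Omega(Y)$ whenever the binder of $Y$ lies in the scope of the binder of $X$. Any such choice is allowed. For bound $X$ the states $\st{p,X}$ have priority $\Omega(X)$, and all other states have priority~$0$. A maximal path is \emph{won by Player~1} if it ends in $S_2$, or if it is infinite and its greatest recurring priority is even. Otherwise it is won by Player~2.

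We use $x,y$ for nonempty finite paths, $\last(x)$ for the final state of $x$, and $x.t$ for $x$ extended by the state $t$. A \emph{tree rooted at $s$} is a nonempty prefix-closed set of finite paths starting at $s$. Its root is the one-state path, also written $s$.

\begin{defi}[Branching plays and the winning set]
A \emph{branching play} is a tree $T$ in which a node ending in a branching state has both children, and any other node ending in a nonterminal state has exactly one. The set $\bp$ of branching plays is a Polish space, with basic open sets $\{T\mid U\subseteq T\}$ for finite trees $U$.

The \emph{inner game} $G_T$ is the parity game on $T$ in which a node has the priority of its last state, and belongs to Player~1 if that state is in $S_1\cup B_1$ and to Player~2 otherwise. The \emph{winning set} $\Phi$ consists of those $T$ for which Player~1 wins $G_T$ from the root.
\end{defi}

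Thus the only real choices in $G_T$ are made by Player~$i$ at the nodes ending in $B_i$.

\begin{defi}[Strategies and values]
A \emph{strategy} $\sigma_i$ of Player~$i$ in $\game^F_\rho$ selects a successor $\sigma_i(x)$ for every finite path $x$ ending in a nonterminal state of $S_i$. For every finite path $x$ ending in $S_N$, draw a successor $\xi_x$ according to $\pi_{\last(x)}$, all draws being independent. Following $\sigma_1$, $\sigma_2$ and $\xi$ from a state $s$ produces a random branching play. Let $\Prob^s_{\sigma_1,\sigma_2}$ be the completion of its law. The \emph{lower} and \emph{upper values} at $s$ are
\[
\val_\downarrow(s)=\sup_{\sigma_1}\inf_{\sigma_2}\Prob^s_{\sigma_1,\sigma_2}(\Phi),\qquad
\val_\uparrow(s)=\inf_{\sigma_2}\sup_{\sigma_1}\Prob^s_{\sigma_1,\sigma_2}(\Phi).
\]
\end{defi}

The measure $\Prob^s_{\sigma_1,\sigma_2}$ is that of the Markov branching play $M^s_{\sigma_1,\sigma_2}$ of \cite{Mio12}: on a basic open set compatible with $s$ and the strategies, both multiply the probabilities of Nature's moves. We can now state the theorem.

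\begin{thm}\label{thm:main}
For every PLTS, every formula $F$ of \logic\ and every interpretation $\rho$, the winning set of $\game^F_\rho$ is universally measurable, and for every $p\in P$,
\[
\val_\downarrow(\st{p,F})=\val_\uparrow(\st{p,F})=\sem F_\rho(p).
\]
\end{thm}

\section{Certificates}\label{sec:sound}

For a state $s$ and a $[0,1]$-valued function $v$ defined on $E(s)$, put
\[
\op_s(v)=\begin{cases}
\sup_{t\in E(s)}v(t) & \text{if } s\in S_1,\\
\inf_{t\in E(s)}v(t) & \text{if } s\in S_2,\\
\sum_{t\in E(s)}\pi_s(t)\,v(t) & \text{if } s\in S_N,\\
v(t)\odot v(t') & \text{if } s\in B_1 \text{ and } E(s)=\{t,t'\},\\
v(t)\cdot v(t') & \text{if } s\in B_2 \text{ and } E(s)=\{t,t'\}.
\end{cases}
\]
Each $\op_s$ is monotone.

\begin{defi}[Certificate]
A \emph{certificate at $s$} is a tree $C$ rooted at $s$ with a labelling $c\colon C\to(0,1]$, extended by $0$ to the paths outside $C$, such that
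\begin{enumerate}
\item[(C1)] $c(x)<\op_{\last(x)}\big(t\mapsto c(x.t)\big)$ for every $x\in C$;
\item[(C2)] every infinite branch of $C$ is won by Player~1.
\end{enumerate}
The root label $c(s)$ is the \emph{claim} of the certificate.
\end{defi}

Since $\sup\emptyset=0$, no node of a certificate ends in a terminal state of $S_1$. In particular $\bot$ never occurs in a certificate.

\begin{prop}\label{prop:sound}
Given a certificate $(C,c)$ at $s$, there are a strategy $\sigma_1$ and a closed set $K\subseteq\Phi$ such that $\Prob^s_{\sigma_1,\sigma_2}(K)\ge c(s)$ for every strategy $\sigma_2$.
\end{prop}

\begin{proof}
Call a node $x$ of a branching play \emph{$0$-safe} if $x\in C$. Call it \emph{$(n+1)$-safe} if $x\in C$ and
\begin{itemize}
\item some child of $x$ in the play is $n$-safe, in case $\last(x)\in B_1$;
\item all children of $x$ in the play are $n$-safe, otherwise.
\end{itemize}
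By induction, $(n+1)$-safe implies $n$-safe. Call $x$ \emph{safe} if it is $n$-safe for all $n$, and let $K$ be the set of branching plays with a safe root. Whether the root is $n$-safe depends only on the first $n+1$ levels of the play, which form a finite tree. So $K$ is a decreasing intersection of clopen sets.

We first show that $K\subseteq\Phi$. A safe node ending in $B_1$ has a safe child, because one of its two children is $n$-safe for infinitely many $n$. All children of any other safe node are safe. Hence, for $T\in K$, Player~1 can keep the inner game $G_T$ on safe nodes, and so inside $C$. If the resulting play is infinite, she wins by (C2). If it is finite, it ends in $S_2$, and she wins again.

We now define $\sigma_1$. If $x\in C$ ends in $S_1$, then (C1) provides a successor $t$ with $c(x.t)>c(x)$, and we put $\sigma_1(x)=t$. Elsewhere $\sigma_1$ is arbitrary. Fix any $\sigma_2$. For each finite path $x$, let $T_x$ be the random play obtained by continuing from $x$ according to $\sigma_1$, $\sigma_2$ and $\xi$. It depends only on the draws $\xi_y$ for which $x$ is a prefix of $y$. Let $u_n(x)$ be the probability that $x$ is $n$-safe in $T_x$. We claim that
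\[
u_n(x)\ge c(x)\qquad\text{for all $n$ and $x$.}
\]
This is clear if $x\notin C$ or $n=0$. Assume it for $n$, and let $x\in C$.
\begin{itemize}
\item If $\last(x)$ is terminal, then $u_{n+1}(x)=1$.
\item If $\last(x)\in S_i$ is not terminal and $t=\sigma_i(x)$, then $u_{n+1}(x)=u_n(x.t)\ge c(x.t)>c(x)$. The last inequality holds by the choice of $\sigma_1$ if $i=1$, and by (C1) if $i=2$.
\item If $\last(x)\in S_N\cup B_1\cup B_2$, then the plays $T_{x.t}$, for $t\in E(\last(x))$, are independent of each other and of Nature's draw at $x$, if there is one. Therefore
\[
u_{n+1}(x)=\op_{\last(x)}\big(t\mapsto u_n(x.t)\big)\ge\op_{\last(x)}\big(t\mapsto c(x.t)\big)>c(x).
\]
\end{itemize}
This proves the claim, and $\Prob^s_{\sigma_1,\sigma_2}(K)=\inf_n u_n(s)\ge c(s)$.
\end{proof}

\section{Construction of certificates}\label{sec:complete}

Let $\gamma^F_\rho(s)$ be the supremum of the claims of all certificates at $s$ in $\game^F_\rho$. Lowering the root label of a certificate to a smaller positive number gives a certificate again. So every $r$ with $0<r<\gamma^F_\rho(s)$ is a claim at $s$.

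\begin{lem}\label{lem:step}
The function $\gamma=\gamma^F_\rho$ satisfies $\op_s(\gamma)\le\gamma(s)$ at every state $s$.
\end{lem}

\begin{proof}
In each of the five cases defining $\op_s$ we have $\op_s(\lambda v)\ge\lambda^2\op_s(v)$ for $\lambda\in(0,1)$. So if $0<r<\op_s(\gamma)$, there is $\lambda\in(0,1)$ with $r<\op_s(\lambda\gamma)$. For each $t\in E(s)$ with $\gamma(t)>0$, take a certificate at $t$ with claim $\lambda\gamma(t)$. Placing all of these below a root $s$ labelled $r$ gives a certificate. Hence $r\le\gamma(s)$.
\end{proof}

\begin{prop}\label{prop:complete}
For all $F$, $\rho$ and $p$, we have $\sem F_\rho(p)\le\gamma^F_\rho(\st{p,F})$.
\end{prop}

\begin{proof}
We use induction on $F$, for all $\rho$ at once. In the game of a subformula, bound variables keep the priorities they have in $F$. Write $\gamma=\gamma^F_\rho$.

\medskip\noindent
\textbf{Base case: $F=X$.}
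Lemma~\ref{lem:step} gives $\gamma(\top)=1$, and then $\gamma(\st{p,X})\ge\rho(X)(p)$.

\medskip\noindent
\textbf{Binary connectives and modalities.}
Let $G$ be an immediate subformula of $F$. The part of the game reachable from $\st{q,G}$ is the same in $\game^F_\rho$ as in $\game^G_\rho$. Hence $\gamma(\st{q,G})\ge\sem G_\rho(q)$ for all $q$, by the induction hypothesis. For a binary connective, the semantic clause is the operator $\op_{\st{p,F}}$, so Lemma~\ref{lem:step} gives the result. For a modality, apply the lemma first at the states $\st{d,G}$ and then at $\st{p,F}$.

\medskip\noindent
\textbf{Fixed points: $F=\mu X.G$ or $F=\nu X.G$.}
Put
\[
\varphi(f)=\sem G_{\rho[f/X]}\qquad\text{and}\qquad g(q)=\gamma(\st{q,G}).
\]
The only successor of $\st{p,F}$ is $\st{p,G}$. By Lemma~\ref{lem:step}, it is therefore enough to show that $\sem F_\rho\le g$.

Let $f\in[0,1]^P$, and take a certificate at $\st{q,G}$ in $\game^G_{\rho[f/X]}$, where $X$ is not bound. Call its nodes ending in a state $\st{q',X}$ \emph{holes}. The only child of a hole ends in $\top$. Deleting these children leaves a labelled tree, which we call an \emph{$f$-piece at $q$}. Pieces have three properties.
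\begin{enumerate}
\item[(a)] If $0<r<\varphi(f)(q)$, there is an $f$-piece at $q$ with root label $r$. This is the induction hypothesis.
\item[(b)] In an $f$-piece, the label of a hole ending in $\st{q',X}$ is strictly less than $f(q')$. This is (C1) at that node of the original certificate.
\item[(c)] Viewed in $\game^F_\rho$, a piece satisfies (C2), and it satisfies (C1) except at the holes. Indeed, on the states of $\game^G_{\rho[f/X]}$ the two games differ only at those of the form $\st{q',X}$.
\end{enumerate}
In $\game^F_\rho$ the only successor of $\st{q',X}$ is $\st{q',G}$. So (C1) is restored at a hole by attaching below it any labelled tree rooted at $\st{q',G}$ whose root label exceeds the label of the hole. We call this \emph{filling} the hole.

\smallskip
\emph{Case $F=\mu X.G$.} We show that $\varphi(g)\le g$, which gives $\sem F_\rho=\lfp(\varphi)\le g$. Let $0<r<\varphi(g)(q)$. By (a), take a $g$-piece at $q$ with root label $r$. By (b) and the definition of $g$, each hole can be filled with a certificate of $\game^F_\rho$. The resulting tree satisfies (C1). Each of its infinite branches either stays in the piece or has a tail in one of the attached certificates, so (C2) holds too. Hence $r\le g(q)$.

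\smallskip
\emph{Case $F=\nu X.G$.} Let $f=\sem F_\rho$, so that $\varphi(f)=f$, and let $0<r<f(q)$. By (a), take an $f$-piece at $q$ with root label $r$. By (b), (a) and $\varphi(f)=f$, each of its holes can be filled with another $f$-piece. Fill the new holes in the same way, and so on, and take the union of these stages. Every hole gets filled, so (C1) holds. An infinite branch either has a tail inside a single piece, or passes through infinitely many holes. In the first case it is won by Player~1 by (c). In the second case it is won by her because $\Omega(X)$ is even and is the greatest priority of $\game^F_\rho$. So (C2) holds, and $r\le g(q)$. Hence $f\le g$.
\end{proof}

\section{Measurability of the winning set}\label{sec:meas}

This section is independent of the previous two. Fix a complete probability space and a countable set $V$ with a priority function of finite range. A \emph{random parity game} assigns to each sample point $\omega$ a parity game on $V$ with these priorities, in such a way that the events ``$(x,y)$ is an edge'' and ``$x$ belongs to Player~1'' are measurable for all $x,y\in V$. A map $Z$ from sample points to subsets of $V$ is \emph{measurable} if each event $\{\omega\mid x\in Z(\omega)\}$ is measurable.

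\begin{lem}\label{lem:meas}
In a random parity game, $W_1$ and $W_2$ are measurable, and $W_1\cup W_2=V$ almost surely.
\end{lem}

\begin{proof}
Call a vertex \emph{active} if it has a successor for some $\omega$. We use induction on the number of priorities of active vertices. If no vertex is active, each vertex is lost by its owner, and the statement holds. Otherwise let $k$ be the greatest priority of an active vertex, and let $D$ be the set of vertices of priority $k$. We may assume that $k$ is even, after exchanging the players and adding $1$ to all priorities if necessary.

Define $Z$ by letting $\{\omega\mid x\in Z(\omega)\}$ be a measurable kernel of $\{\omega\mid x\in W_2(\omega)\}$, for each $x$. Then $Z\subseteq W_2$ for every $\omega$. Since $V$ is countable, any measurable $Z'$ with $Z'\subseteq W_2$ for every $\omega$ satisfies $Z'\subseteq Z$ almost surely.

Call $x\in D$ \emph{bad} if it belongs to Player~2 and has a successor in $Z$, or belongs to Player~1 and has all its successors in $Z$. Form a new game by deleting the edges that leave $D$, giving the bad vertices to Player~1, and giving the rest of $D$ to Player~2. A play that reaches $D$ now stops, and is won by Player~2 exactly when its last vertex is bad. This is a random parity game with fewer active priorities, so the induction hypothesis applies to its winning regions $W_1'$ and $W_2'$.

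We have $W_2'\subseteq W_2$ for every $\omega$. Indeed, Player~2 can follow his winning strategy from the new game. If the play reaches $D$, it does so at a bad vertex. There either Player~1 is stuck or he can force the next move into $Z\subseteq W_2$, and he goes on to win. It follows that $W_2'\subseteq Z$ almost surely, and so $V\setminus Z\subseteq W_1'$ almost surely.

Fix $\omega$ with $V\setminus Z\subseteq W_1'$. From a vertex outside $Z$, let Player~1 follow her winning strategy from the new game. If the play reaches $D$, it does so at a vertex that is not bad. There either Player~2 is stuck or she can force the next move out of $Z$, and she starts afresh. If she starts afresh infinitely often, the greatest recurring priority is $k$, which is even. Otherwise Player~2 gets stuck in $D$, or the play has a tail that she wins in the new game. Thus $V\setminus Z\subseteq W_1$.

Since $Z\subseteq W_2$ and $W_1\cap W_2=\emptyset$, we conclude that $W_2=Z$ and $W_1=V\setminus Z$ almost surely. Both are measurable because the probability space is complete.
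\end{proof}

\begin{cor}\label{cor:meas}
The winning set $\Phi$ of $\game^F_\rho$ is universally measurable.
\end{cor}

\begin{proof}
Equip $\bp$ with the completion of a Borel probability measure. Let $V$ be the set of all finite paths, with owners and priorities as in the inner games. For $T\in\bp$, put an edge from $x$ to $x.t$ whenever $x.t\in T$. This is an open condition on $T$, so we obtain a random parity game. Its part reachable from the root of $T$ is $G_T$. Hence $\Phi=\bigcup_s\{T\mid s\in T\text{ and }s\in W_1(T)\}$, where $s$ ranges over the countably many states. This set is measurable by Lemma~\ref{lem:meas}.
\end{proof}

\section{Proof of the equivalence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:meas}, $\Phi$ is universally measurable, so the values are defined. Put $s=\st{p,F}$ and $v=\sem F_\rho(p)$.

Let $0<r<v$. Proposition~\ref{prop:complete} gives a certificate at $s$ with claim $r$. Proposition~\ref{prop:sound} then gives a strategy $\sigma_1$ with $\Prob^s_{\sigma_1,\sigma_2}(\Phi)\ge r$ for all $\sigma_2$. Hence $\val_\downarrow(s)\ge v$.

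For the upper bound, consider $\game^{\overline F}_{\overline\rho}$, giving each bound variable $X$ the priority $\Omega(X)+1$. Dualising subformulas and exchanging $\top$ with $\bot$ identifies its graph with that of $\game^F_\rho$. This identification preserves Nature's probabilities, and exchanges $S_1$ with $S_2$ and $B_1$ with $B_2$. It also exchanges the winner of every maximal path. For finite paths this is immediate. An infinite path visits bound variables infinitely often, since otherwise its formula would eventually keep shrinking. So its greatest recurring priority is that of a bound variable, and changes parity. Thus the dual game is $\game^F_\rho$ with the players exchanged. Its winning set consists of the plays $T$ for which Player~2 wins $G_T$, and is disjoint from $\Phi$.

Let $0<r<1-v$. By \eqref{eq:dual}, the same two propositions, applied to the dual game, give a strategy $\sigma_2$ and a closed set $K$ disjoint from $\Phi$ with $\Prob^s_{\sigma_1,\sigma_2}(K)\ge r$ for all $\sigma_1$. Hence $\val_\uparrow(s)\le 1-r$, and therefore $\val_\uparrow(s)\le v$.

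Since $\val_\downarrow(s)\le\val_\uparrow(s)$ always holds, both values equal $v$.
\end{proof}

\subsection{Remarks about the absence of $\MA$}

Besides measurability, the axiom is used in \cite{Mio12} to bound from \emph{above} the probability of a least fixed point, which is a union of $\omega_1$ sets. Here each player only needs a \emph{lower} bound on the probability of winning, and obtains it from a closed set. So no uncountable union is ever measured.

The robustness property is replaced by the strict inequality in (C1). By property (b) in Section~\ref{sec:complete}, a piece demands strictly less at each hole than is available there. Each demand can therefore be met in full, and no error accumulates, however many holes are filled.

\section{Conclusions and Future Work}\label{sec:conclusion}

The equivalence of the two semantics of \logic\ follows from an induction on the depth of a play and an induction on formulas, together with a measurability lemma that makes the values meaningful. The proof also shows slightly more than the theorem. For every $\varepsilon>0$, each player has an $\varepsilon$-optimal strategy whose guarantee is witnessed by a single closed set of outcomes, chosen independently of the opponent's strategy.

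Proposition~\ref{prop:sound} uses no property of the parity condition, and holds for any winning condition on the infinite branches of the inner games. It does use the finite branching of these games. It would be interesting to see how far certificates can be used for the more general meta-games of \cite{MioThesis}, where branching may be infinite and the inner winning conditions are Borel.

\begin{thebibliography}{99}\small

\bibitem{BKMP19} P.~Baldan, B.~K\"onig, C.~Mika-Michalski and T.~Padoan. Fixpoint games on continuous lattices. \emph{Proc. ACM Program. Lang.} 3(POPL), 2019. arXiv:1810.11404.

\bibitem{FGK10} D.~Fischer, E.~Gr\"adel and \L.~Kaiser. Model checking games for the quantitative $\mu$-calculus. \emph{Theory Comput. Syst.} 47, 2010. arXiv:0802.2871.

\bibitem{FS23} J.~Flesch and E.~Solan. Stochastic games with general payoff functions. \emph{Math. Oper. Res.}, 2023. doi:10.1287/moor.2023.1385.

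\bibitem{GMMS17} T.~Gogacz, H.~Michalewski, M.~Mio and M.~Skrzypczak. Measure properties of regular sets of trees. \emph{Inform. and Comput.} 256, 2017. Conference version: Measure properties of game tree languages, MFCS 2014.

\bibitem{HM19} A.~E. Holroyd and J.~B. Martin. Galton--Watson games. arXiv:1904.04150, 2019.

\bibitem{HK97} M.~Huth and M.~Kwiatkowska. Quantitative analysis and model checking. In \emph{Proc. LICS}, 1997.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kozen83} D.~Kozen. Results on the propositional $\mu$-calculus. \emph{Theoret. Comput. Sci.} 27, 1983.

\bibitem{MS98} A.~Maitra and W.~Sudderth. Finitely additive stochastic games with Borel measurable payoffs. \emph{Internat. J. Game Theory} 27:257--267, 1998.

\bibitem{Martin98} D.~A. Martin. The determinacy of Blackwell games. \emph{J. Symbolic Logic} 63(4), 1998.

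\bibitem{MM07} A.~McIver and C.~Morgan. Results on the quantitative $\mu$-calculus qM$\mu$. \emph{ACM Trans. Comput. Logic} 8(1), 2007.

\bibitem{McN93} R.~McNaughton. Infinite games played on finite graphs. \emph{Ann. Pure Appl. Logic} 65, 1993.

\bibitem{MioThesis} M.~Mio. \emph{Game Semantics for Probabilistic $\mu$-Calculi}. PhD thesis, University of Edinburgh, 2012.

\bibitem{MioEq} M.~Mio. On the equivalence of game and denotational semantics for the probabilistic $\mu$-calculus. \emph{Log. Methods Comput. Sci.} 8(2), 2012.

\bibitem{Mio12} M.~Mio. Probabilistic modal $\mu$-calculus with independent product. \emph{Log. Methods Comput. Sci.} 8(4:18):1--36, 2012. arXiv:1211.1511.

\bibitem{MM97} C.~Morgan and A.~McIver. A probabilistic temporal calculus based on expectations. In \emph{Proc. Formal Methods Pacific}, 1997.

\bibitem{Tarski55} A.~Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific J. Math.} 5, 1955.

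\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200, 1998.

\end{thebibliography}

\end{document}
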